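\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\vn}[1]{\lVert#1\rVert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{The inversive curve-lengthening flow of closed curves}
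\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the inversive curve-lengthening flow to closed curves, answering a question of Andrews and Wheeler. Every closed curve with finitely many vertices has a generalised evolution for all time. This is classical between the vertices outside a bounded set of times of zero $\frac16$-dimensional Hausdorff measure, and it converges exponentially to a closed $C^2$ curve made of loxodromic arcs. We also prove long time existence for complete curves without symmetry, under a growth condition.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the motion of closed curves by the inversive curve-lengthening flow
\begin{equation}\label{eq:ICLF}
\partial_tX=-Q_s\cN,
\end{equation}
the M\"obius-invariant $L^2$ gradient flow of inversive length. Andrews and Wheeler \cite{AW} introduced this sixth order equation and showed that it deforms admissible co-compact curves to loxodromes. Admissibility means that the curvature has positive derivative, so their theorem covers no closed curve. They asked whether the flow can be defined for closed curves, possibly in a generalised sense. We show that it can, and we determine the long time behaviour.

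\begin{theorem}\label{TMmain}
Let $X_0$ be a closed immersed $C^3$ curve in $\CC\PP^1$ with finitely many vertices. Then \eqref{eq:ICLF} has a generalised solution with initial curve $X_0$, defined for all time. Every such solution $X_t$ has the following properties.
\begin{enumerate}
\item There is a bounded, relatively closed set $\Sigma\subset(0,\infty)$ with $\mathcal H^{1/6}(\Sigma)=0$ such that, for positive $t\notin\Sigma$, $X_t$ is a closed $C^2$ curve with the same vertices as $X_0$. The arcs between the vertices are smooth up to their ends and satisfy \eqref{eq:ICLF} classically.
\item $X_t\to X_0$ in $C^2$ as $t\to0$ outside $\Sigma$, and the family of osculating circles extends continuously to all $t\geq0$. If $X_0$ is a simple plane curve of positive curvature, then $X_t$ extends to a family of convex curves which is continuous in $C^1$ for all $t\geq 0$.
\item From any positive time outside $\Sigma$, each arc agrees with the unique classical solution for as long as that exists. The classical solution can break down only at the vertices: $Q$ and all its derivatives stay bounded at any positive inversive distance from them.
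\item As $t\to\infty$, each arc converges exponentially in every $C^p$ to a loxodromic arc. These arcs form a closed $C^2$ curve, which depends only on $X_0$.
\end{enumerate}
\end{theorem}

The invariants in \eqref{eq:ICLF} are recalled in Section \ref{sec:geom}, and generalised solutions are defined in Section \ref{sec:closed}. A vertex is a local extremum of the curvature, so the theorem applies to generic smooth curves and to all analytic curves other than circles. Informally, a generalised solution holds fixed the vertices and the osculating circles there, satisfies \eqref{eq:ICLF} at almost every time, never loses length, and moves its osculating circles absolutely continuously. This notion is M\"obius invariant. Some constraint at the vertices is unavoidable, since without one the length has no $L^2$ gradient, and $C^2$ cannot be improved to $C^3$ (Proposition \ref{prop:vertex}). An ellipse, for example, converges to a convex curve made of four congruent loxodromic arcs. We do not know whether $\Sigma$ can be non-empty, and we do not prove uniqueness starting from $t=0$ or from a time in $\Sigma$.

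The estimate behind part (3) also removes the symmetry assumption for admissible curves which are \emph{complete}, meaning that the inversive parameter $s$ ranges over $\RR$.

\begin{theorem}\label{TMcomplete}
Let $X_0$ be a smooth complete admissible curve with $\int_{-R}^RQ^2\,ds=o(R^3)$ as $R\to\infty$. Then there is a smooth family of complete admissible curves $X:\RR\times[0,\infty)\to\CC\PP^1$ which starts at $X_0$ and satisfies \eqref{eq:ICLF} up to a tangential term.
\end{theorem}

The model for the question of Andrews and Wheeler is the extension of the affine normal flow to non-convex curves by Angenent, Sapiro and Tannenbaum \cite{AST}, where the equation has second order. For the higher order flows in \cite{ACLF} and \cite{AW} the analysis rests on integral estimates, in the latter case on the monotonicity of $\int Q^2\,ds$. That integral is infinite at a smooth vertex, and on an arc with fixed ends its derivative contains a boundary term with no sign. We use a different method, and obtain a theory with the structure of Leray's for the Navier--Stokes equations \cite{Leray,Scheffer}. It has two main ingredients. The first is that the osculating circles move, in a weak norm, at a speed which is \emph{sublinear} in the rate of increase of length. The second is a replacement procedure, in the spirit of Ekeland's principle \cite{Ekeland}, which regularises an arc while moving it by only a small multiple of the length gained. The underlying variational problem goes back to Liebmann, whose conjecture that loxodromic arcs maximise length between given circle elements was proved by Bolt \cite{Bolt}.

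Section \ref{sec:geom} develops the geometry of arcs with monotone curvature, and Section \ref{sec:evol} contains the estimates for classical solutions. Theorem \ref{TMmain} is proved in Section \ref{sec:closed} and Theorem \ref{TMcomplete} in Section \ref{sec:complete}.

\section{Inversive differential geometry of arcs}\label{sec:geom}

\subsection{Invariants and variation equations}

Write a curve as $z$ in an affine chart of $\CC\PP^1$, with Euclidean arc length $u$, tangent angle $\theta$ and curvature $k$. The Schwarzian derivative is $\{z,u\}=\frac12k^2+ik_u$, so $k_u\,du^2$ is M\"obius invariant. The inversive length is $\ell=\int ds$, where $ds=|k_u|^{1/2}du$. The curve is \emph{admissible} if $k_u>0$. In that case the inversive tangent, normal and curvature of \cite{AW} are given by
\[
\cT=z_s,\qquad\cN=iz_s,\qquad\{z,s\}=2Q+i .
\]
Equation \eqref{eq:ICLF} is unchanged when the direction of the curve is reversed. A reflection changes the sign of $k_u$, and we define the flow of arcs with $k_u<0$ by reflecting them.

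The function $\Psi=z_s^{-1/2}=\psi\E^{-i\theta/2}$, where $\psi=k_u^{1/4}$, satisfies
\begin{equation}\label{eq:Hill}
\Psi_{ss}+\left(Q+\tfrac i2\right)\Psi=0,\qquad u_s=\psi^{-2},\qquad k_s=\psi^2,\qquad\im(\bar\Psi\Psi_s)=-\tfrac k2 .
\end{equation}
Put $\cL=\frac12\partial_s^3+2Q\partial_s+Q_s$. Under a variation $\partial_tX=f\cN+\alpha\cT$ we have, as in \cite{AW},
\begin{equation}\label{eq:var}
\partial_t\,ds=(\cL f+\alpha_s)\,ds,\qquad Q_t=-\tfrac12(\cL f)_{ss}-2Q\cL f-f_s+\alpha Q_s .
\end{equation}
Indeed, if $V=\alpha+if$ and $\partial_t\,ds=\lambda\,ds$, these follow from the imaginary and real parts of the variation formula for the Schwarzian,
\[
2Q_t+2(2Q+i)\lambda+\lambda_{ss}=V_{sss}+2(2Q+i)V_s+2Q_sV .
\]
On a compact arc it follows that
\begin{equation}\label{eq:firstvar}
\frac{d\ell}{dt}=-\int Q_sf\,ds+\Big[\tfrac12f_{ss}+2Qf+\alpha\Big]_0^\ell .
\end{equation}
Throughout the paper we write
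\[
I=\int Q_s^2\,ds .
\]

\subsection{Spirals and their homotopy classes}

A \emph{spiral} is a compact $C^3$ arc with strictly increasing curvature. It is \emph{regular} if it is admissible up to its ends and $Q\in H^1$. A \emph{circle element} is a point together with an oriented circle through it. Each point of a spiral, with its osculating circle, gives a circle element.

By the Tait--Kneser theorem the discs to the left of the osculating circles of a spiral are nested. We call a chart \emph{adapted} if the first of these discs is bounded. In such a chart $k>0$, and we set
\[
\rho=1/k,\qquad w=\log k\in J=[w_0,w_1].
\]
After a rotation $\theta$ runs over $[0,\Phi]$, where $\Phi$ is the total turning. The arc is described by its support function $h(\theta)$:
\[
z=(h_\theta-ih)\E^{i\theta},\qquad\rho=h+h_{\theta\theta}.
\]
For given $\Phi$, fixing the circle elements at the ends amounts to fixing $h,h_\theta,h_{\theta\theta}$ at $0$ and $\Phi$. The spiral is regular exactly when $\rho_\theta<0$ and $h\in H^6$. Its length satisfies
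\begin{equation}\label{eq:length}
0<\ell=\int_0^\Phi\sqrt{w_\theta}\,d\theta=\int_J\sqrt{\theta_w}\,dw\leq\sqrt{\Phi|J|}.
\end{equation}

The second assertion of the next lemma is part of Bolt's theorem \cite{Bolt}. We prove it by the argument used for co-compact curves in \cite{AW}.

\begin{lemma}\label{lem:class}
Two spirals with the same circle elements at their ends are homotopic through such spirals if and only if they have the same total turning in an adapted chart. A loxodromic arc, that is, one with $Q$ constant, is strictly longer than every other spiral in its homotopy class.
\end{lemma}

\begin{proof}
The ends determine $\Phi$ modulo $2\pi$, so $\Phi$ is constant under a homotopy. For fixed $\Phi$ the support functions form a convex set. This proves the first assertion.

A loxodromic arc is $z=\E^{as}$ in a suitable chart, where $a^2=-4Q-2i$ and $\im a>0$. This chart is adapted, and in it $w_\theta$ is constant. That is the case of equality in \eqref{eq:length}, and it determines the arc within its class.
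\end{proof}

We now fix a spiral $X_0$ of length $\ell_0$, and an adapted chart. Let $\cA$ be the set of regular spirals in the homotopy class of $X_0$, and let $\bar\ell<\infty$ be the supremum of the length over that class. Let $\cB$ be the set of regular spirals with $\ell\geq\ell_0$ which have the same initial circle element, the same $\Phi$ and the same $J$ as $X_0$. The terminal point of an arc in $\cB$ is not prescribed. Unless we say otherwise, positive constants $c$ and $C$ depend only on $X_0$ and the chart.

\subsection{Bounds on the invariant curvature}

\begin{lemma}\label{lem:static}
Every arc in $\cB$ has the following properties.
\begin{enumerate}
\item[(a)] Each subarc of inversive length $d$ contains a point where $Q\leq Cd^{-2}$, and a point where $|Q|\leq Cd^{-4}$.
\item[(b)] $Q\leq C(1+I)^{2/5}$ and $|Q|\leq C(1+I)^{1/2}$ everywhere.
\item[(c)] If $I\leq K$, then $k_u$, $1/k_u$ and $\vn h_{H^6}$ are bounded in terms of $K$.
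\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:Hill} and \eqref{eq:length},
\begin{equation}\label{eq:mass}
\int\psi^2\,ds\leq C,\qquad\int\psi^{-2}\,ds\leq C,\qquad\ell_0\leq\ell\leq C.
\end{equation}
A subarc of length $d$ contains one of length $d'=d/\lceil\Phi/\pi\rceil$ which turns by at most $\pi$. After a rotation $|\theta|\leq\pi/2$ there, so $y=\re\Psi$ is positive and $|\im\Psi|\leq y$. By \eqref{eq:Hill}, $y_{ss}+(Q-\frac12)y\leq0$. Sturm comparison gives $\min Q\leq\frac12+(\pi/d')^2\leq Cd^{-2}$.

Next suppose $Q\leq-\kappa^2$ on a subarc of length $d$. Then \eqref{eq:Hill} gives $\psi_{ss}=(\frac14\theta_s^2-Q)\psi\geq\kappa^2\psi$. By \eqref{eq:mass} the middle third contains a point $s_0$ with $\psi(s_0)^2\geq cd$. On one side of $s_0$ we have $\psi\geq\psi(s_0)\cosh\kappa(s-s_0)\geq\psi(s_0)\kappa|s-s_0|$. Thus $C\geq\int\psi^2\,ds\geq c\kappa^2d^4$. So $\max Q\geq-Cd^{-4}$ on every subarc of length $d$, and (a) follows by continuity.

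The oscillation of $Q$ on a subarc of length $d$ is at most $(dI)^{1/2}$. Taking $d=\ell_0(1+I)^{-1/5}$ and $d=\ell_0$ gives the two bounds in (b).

If $I\leq K$, then $Q$ is bounded in $H^1$, so by \eqref{eq:Hill} and \eqref{eq:mass} $\Psi$ is bounded in $H^3(ds)$. The last identity in \eqref{eq:Hill} gives $\psi\geq k/(2|\Psi_s|)$, so $\psi$ is bounded below. Hence $k$ and $\theta$ are bounded in $H^4(ds)$, with $\theta_s$ bounded below. Therefore $\rho$ is bounded in $H^4(d\theta)$, which proves (c).
\end{proof}

\subsection{Vertices}

The following observations are not needed for the proofs, but they explain the form of Theorem \ref{TMmain}.

\begin{proposition}\label{prop:vertex}
\begin{enumerate}
\item[(a)] If a spiral is smooth and admissible in its interior and has $I<\infty$, then $k_u>0$ at its ends. Thus a curve with finite $I$ on both sides of a vertex is not $C^3$ there.
\item[(b)] Let a closed $C^2$ curve consist of finitely many smooth regular spirals and mirror images of such spirals. Then the first variation of $\ell$ is unbounded with respect to the $L^2(ds)$ norm.
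\end{enumerate}
\end{proposition}

\begin{proof}
In (a), $\ell$ and $I$ are finite, so $Q$ and $\Psi_s$ are bounded. In an adapted chart $\psi\geq k/(2|\Psi_s|)$ is then bounded below.

For (b), write the curve as a graph over its tangent line near a maximum of $k$. Vary the graph by $\varepsilon^2\chi(x/\varepsilon)$, where $\chi\in C_c^\infty(\RR)$ equals $x^2/2$ near $0$. The $L^2$ norm of this variation tends to zero with $\varepsilon$. By \eqref{eq:firstvar}, each of the two adjacent arcs contributes $\frac12|k_u|^{-1/2}+o(1)$ to the variation of $\ell$, where $k_u$ is its one-sided value at the vertex.
\end{proof}

When the circle elements at the vertices are fixed, the boundary terms in \eqref{eq:firstvar} vanish, and \eqref{eq:ICLF} is the gradient flow of $\ell$.

\subsection{The curve of osculating circles}\label{subsec:circles}

It is classical to study a spiral through its curve of osculating circles; see \cite{LO}. We use the centre $\zeta$ and the logarithmic curvature $w$ as coordinates on the space of positively oriented circles, which becomes $\CC\times\RR=\RR^3$. Along a spiral $\zeta=z+i\rho\E^{i\theta}$, so its curve of osculating circles is
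\begin{equation}\label{eq:gamma}
\gamma(w)=(\zeta(w),w),\qquad\zeta_w=-i\E^{i\theta-w},\qquad w\in J.
\end{equation}

Let $\cM$ be the set of non-negative measures $\mu$ of mass $\Phi$ on $J$. It is convex and weak-$*$ compact. For $\mu\in\cM$ put $\theta(w)=\mu([w_0,w])$, and define $\gamma$ by \eqref{eq:gamma}, with $\zeta(w_0)$ as for $X_0$. Convergence in $\cM$ is convergence of $\theta$ in $L^1(J)$. We regard $X_0$ and the arcs in $\cA$ and $\cB$ as elements of $\cM$.

Set $\ell(\mu)=\int_J\sqrt{d\mu/dw}\,dw$, ignoring the singular part of $\mu$. This is concave in $\mu$. For any positive continuous function $P$ on $J$,
\begin{equation}\label{eq:dual}
\ell(\mu)\leq\frac12\int P\,d\mu+\frac12\int\frac{dw}P,\qquad\text{with equality if and only if }\mu=P^{-2}dw .
\end{equation}
The infimum of the right side over $P$ is $\ell(\mu)$. To see this, truncate $(d\mu/dw)^{-1/2}$ to lie in $[\varepsilon,1/\varepsilon]$, give it the value $\varepsilon$ on a null set carrying the singular part, and approximate by continuous functions. Hence $\ell$ is upper semicontinuous on $\cM$.

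Let $\HH$ be the Hilbert space of one-forms of class $H^4$ on $\RR^3$, which embeds in $C^2$. Define $[\mu]\in\HH^*$ by
\[
\langle[\mu],\omega\rangle=\int_\gamma\omega ,
\]
and write $\vn\cdot_*$ for the norm of $\HH^*$. All the curves $\gamma$ lie in one compact set, so after a cutoff any smooth one-form may be used here. By \eqref{eq:gamma}, $\vn{[\mu]-[\tilde\mu]}_*\leq C\vn{\theta-\tilde\theta}_{L^1}$. Also $[\mu]$ determines $\gamma$, and hence determines $\E^{i\theta}$ almost everywhere.

If $\gamma$ varies with velocity $(\dot\zeta,0)$ at fixed $w$, where $\dot\zeta(w_0)=0$, then Cartan's formula gives
\begin{equation}\label{eq:cartan}
\frac d{dt}\int_\gamma\omega=\re\big(\chi_1\dot\zeta(w_1)\big)+\int_J\re(\chi\dot\zeta)\,dw .
\end{equation}
Here $\chi_1\in\CC$ represents $\omega$ at $\gamma(w_1)$, and $\chi=\chi(\zeta,w,\theta)$ represents $d\omega(\,\cdot\,,\gamma_w)$. Thus $|\chi_1|+\vn\chi_{C^1}\leq C\vn\omega_\HH$.

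\section{The evolution equations}\label{sec:evol}

\subsection{The clamped flow}

In terms of the support function, \eqref{eq:ICLF} is $h_t=\psi^{-2}Q_s$. This has the form
\begin{equation}\label{eq:h}
h_t=a\,\partial_\theta^6h+b,\qquad a=\tfrac14(-\rho/\rho_\theta)^3,
\end{equation}
where $b$ is a smooth function of $h,\dots,\partial_\theta^5h$ on the set where $\rho>0>\rho_\theta$. The \emph{clamped flow} is \eqref{eq:h} with $h,h_\theta,h_{\theta\theta}$ fixed at both ends.

\begin{proposition}\label{prop:STE}
Each arc in $\cB$ is the initial value of a unique maximal clamped flow $h\in C([0,T);H^6)\cap C^1([0,T);L^2)$. It stays in $\cB$ and is smooth on $[0,\Phi]\times(0,T)$, where
\begin{equation}\label{eq:BC}
Q_s=Q_{ss}=Q_{sss}=0\ \text{ at both ends},\qquad\frac{d\ell}{dt}=I .
\end{equation}
If $I\leq K$ on $[t_1,t_2)$, then each derivative of $h$ is bounded on $[t_1+\delta,t_2)$ in terms of $K$ and $\delta>0$. In particular $I$ is unbounded if $T<\infty$.
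\end{proposition}

\begin{proof}
The right side of \eqref{eq:h} is a smooth map from an open subset of $H^6$ to $L^2$. Its linearisation, with domain $H^6\cap H^3_0$, is a relatively compact perturbation of $a\partial_\theta^6$, which is self-adjoint and non-positive in $L^2(a^{-1}d\theta)$. So the linearisation generates an analytic semigroup, and under these conditions \cite[Theorem 8.1.1]{Lunardi} provides a local solution in the stated class. The difference $\xi$ of two solutions satisfies
\[
\frac d{dt}\vn{\partial_\theta^3\xi}_2^2=-2\int\xi_t\,\partial_\theta^6\xi\,d\theta\leq-c\vn{\partial_\theta^6\xi}_2^2+C\vn\xi_{C^5}^2\leq C\vn{\partial_\theta^3\xi}_2^2,
\]
with constants depending on the solutions. This gives uniqueness.

On any time interval where $\vn h_{H^6}$ and $1/k_u$ are bounded, $h_t$ is bounded in $L^2$. By interpolation $h,\dots,\partial_\theta^5h$, and hence $a$ and $b$, are H\"older continuous in $(\theta,t)$. The linear Schauder estimates for the Dirichlet problem \cite{Solonnikov}, applied repeatedly, then bound all derivatives after a delay $\delta$. In particular $h$ is smooth for $t>0$.

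The function $h_t=\psi^{-2}Q_s$ vanishes at the ends together with its first two derivatives. With \eqref{eq:firstvar} this gives \eqref{eq:BC}, so the arcs stay in $\cB$. The remaining assertions follow from Lemma \ref{lem:static}(c).
\end{proof}

\subsection{\texorpdfstring{$L^2$}{L2} bound on the speed}

By \eqref{eq:var}, along \eqref{eq:ICLF} we have
\begin{equation}\label{eq:evolQ}
\partial_t\,ds=-\cC\,ds,\qquad Q_t=\tfrac12\cC_{ss}+2Q\cC+Q_{ss},\qquad\cC=\cL Q_s=\tfrac12Q^{(4)}+2QQ_{ss}+Q_s^2 .
\end{equation}
The derivative of $\int Q^2\,ds$ contains the boundary term $[Q\cC_s]$, which \eqref{eq:BC} does not control. As for the clamped elastic flow \cite{Lin}, we work with the $L^2$ norm of the speed instead.

\begin{proposition}\label{prop:I}
Along a clamped flow in $\cB$ we have $\frac{dI}{dt}\leq C(1+I)^{11/5}$. Consequently, if $I(t_1)\leq K$, then the flow exists and satisfies $1+I\leq2(1+K)$ on $[t_1,t_1+\tau(K)]$, where
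\[
\tau(K)=c(1+K)^{-6/5}.
\]
If the flow lies in $\cA$, then $\frac{dI}{dt}\leq-(\pi/\bar\ell)^2I$ whenever $I\leq2/\bar\ell$.
\end{proposition}

\begin{proof}
Let $F=Q_s$, so that $F_t=(Q_t)_s+\cC F$ and $F_{sss}+4QF_s=2\cC-2F^2$. By \eqref{eq:BC} the following integrations by parts produce no boundary terms:
\begin{align}
\frac{dI}{dt}&=\int-2F_sQ_t+\cC F^2\,ds=\int-\cC(F_{sss}+4QF_s)-2F_s^2+\cC F^2\,ds\notag\\
&=\int-2\cC^2+3\cC F^2-2F_s^2\,ds.\label{eq:dI}
\end{align}
Put $x=\vn{F_s}_2$. Since $F$ vanishes at both ends, $\vn F_\infty^2\leq I^{1/2}x$, and so $\int F^4\,ds\leq I^{3/2}x$. To estimate $x$, note that
\[
\int\cC F_s\,ds=-\frac12\vn{F_{ss}}_2^2+2\int QF_s^2\,ds .
\]
By Lemma \ref{lem:static}(b), $Q\leq M:=C(1+I)^{2/5}$. Hence
\[
x^4\leq I\vn{F_{ss}}_2^2\leq2I\vn\cC_2\,x+4IMx^2,
\]
which gives $x\leq C(I\vn\cC_2)^{1/3}+C(IM)^{1/2}$. Now \eqref{eq:dI} and Young's inequality yield
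\[
\frac{dI}{dt}\leq-\vn\cC_2^2+\frac94I^{3/2}x\leq-\vn\cC_2^2+CI^{11/6}\vn\cC_2^{1/3}+CI^2M^{1/2}\leq C(1+I)^{11/5}.
\]
The second assertion follows by integration and Proposition \ref{prop:STE}.

For the last assertion, \eqref{eq:dI} also gives $\frac{dI}{dt}\leq-2x^2+\frac98I^{3/2}x$, and $I^{1/2}\leq\bar\ell x/\pi$ by the Poincar\'e inequality. If $I\leq2/\bar\ell$, then $\frac{dI}{dt}\leq(-2+\frac9{4\pi})x^2\leq-x^2\leq-(\pi/\bar\ell)^2I$.
\end{proof}

\subsection{Motion of the osculating circles}

Since $\int I\,dt$ is bounded by the length, it is essential that the exponent in the next estimate is less than one.

\begin{proposition}\label{prop:speed}
Along a clamped flow in $\cB$,
\[
\Big|\frac d{dt}\int_{\gamma_t}\omega\Big|\leq C\vn\omega_\HH(1+I)^{7/8}\qquad\text{for all }\omega\in\HH.
\]
\end{proposition}

\begin{proof}
Put $f=-Q_s$ and $\phi=\psi^2$. In the parametrisation \eqref{eq:ICLF} we have $z_t=if\phi^{-1}\E^{i\theta}$ and $\theta_t=f_s-f\phi_s/\phi$. The velocity of $\zeta=z+i\rho\E^{i\theta}$ at fixed $w$ is $\dot\zeta=z_t-\rho\theta_t\E^{i\theta}$. Since $dw=\rho\phi\,ds$,
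\[
\dot\zeta\,dw=\rho\E^{i\theta}\big(if-\rho(\phi f_s-\phi_sf)\big)\,ds .
\]
We insert this in \eqref{eq:cartan}, where $\dot\zeta(w_1)=0$, and integrate the term containing $f_s$ by parts. As $|\zeta_s|+|w_s|\leq C\phi$ and $|\theta_s|\leq C/\phi$, we obtain
\[
\Big|\frac d{dt}\int_{\gamma_t}\omega\Big|\leq C\vn\omega_\HH\int|f|\,(1+\phi^2+|\phi_s|)\,ds .
\]
Let $M=(1+I)^{1/2}$. By \eqref{eq:Hill}, \eqref{eq:mass} and Lemma \ref{lem:static}(b), $\vn\Psi_2\leq C$ and $\vn{\Psi_{ss}}_2\leq CM$. Interpolation gives $\vn{\Psi_s}_2\leq CM^{1/2}$ and $\vn\Psi_\infty\leq CM^{1/4}$. Therefore
\[
\vn{\phi^2}_2+\vn{\phi_s}_2\leq\vn\Psi_\infty^3\vn\Psi_2+2\vn\Psi_\infty\vn{\Psi_s}_2\leq CM^{3/4}.
\]
Since $\vn f_2\leq M$, the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\subsection{Local bounds on the invariant curvature}\label{subsec:local}

A cutoff function of arc length has a non-local time derivative. We give this term a favourable sign by reparametrising the flow so that
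\begin{equation}\label{eq:gauge}
\partial_tX=-Q_s\cN+\alpha\cT,\qquad\alpha=\tfrac12Q_{sss}+2QQ_s .
\end{equation}
For a clamped flow $\alpha$ vanishes at the ends. Since $\alpha_s=\cC+Q_s^2$, we have
\[
\partial_t\,ds=Q_s^2\,ds .
\]
Thus the distance between any two parameter values is non-decreasing.

Consider any smooth solution of \eqref{eq:gauge}. Let $\sigma$ be the signed inversive distance from a fixed parameter value, and suppose that the curve contains the interval $\{|\sigma|\leq R\}$. For a large integer $m$ put
\[
\eta=(1-\sigma^2/R^2)_+,\qquad W=\eta^m,\qquad\nu=(R\eta)^{-1}.
\]
Then $W_t\leq0$, and $|\partial_s^jW|\leq CW\nu^j$ for $j<m$.

\begin{lemma}\label{lem:local}
For $m=20$ there are absolute constants $c$ and $C$ such that
\[
\frac d{dt}\int WQ^2\,ds+c\int W(Q_{sss}^2+Q^2Q_s^2)\,ds\leq C\int W\big(\nu^2Q^4+(\nu^2+\nu^6)Q^2\big)\,ds .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:var}, $\partial_t(Q^2ds)=\big(Q\cC_{ss}+3Q^2\cC+2QQ_{ss}+(\alpha Q^2)_s\big)ds$. We multiply by $W$, substitute $\cC=\alpha_s-Q_s^2$, and integrate by parts. Discarding $W_tQ^2$ and $-2WQ_s^2$, we find
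\begin{align*}
\frac d{dt}\int WQ^2\,ds\leq{}&-\int W\big(\tfrac12Q_{sss}^2+5QQ_sQ_{sss}+15Q^2Q_s^2\big)\,ds+\int W_{ss}Q^2\,ds\\
&-\int\alpha\big(3W_sQ_{ss}+3W_{ss}Q_s+W_{sss}Q+4W_sQ^2\big)\,ds\\
&+\int QQ_s\big(\tfrac{10}3W_sQ_{ss}+\tfrac23W_{ss}Q_s\big)\,ds .
\end{align*}
The quadratic form in $Q_{sss}$ and $QQ_s$ on the first line is the one found in \cite{AW}, and it is positive definite. Let $A_j=\int W\nu^{6-2j}(Q^{(j)})^2\,ds$. The last two lines are at most
\[
\varepsilon\int W(Q_{sss}^2+Q^2Q_s^2)\,ds+C(\varepsilon)\Big(A_0+A_1+A_2+\int W\nu^2Q^4\,ds\Big).
\]
Integration by parts gives $A_j\leq(A_{j-1}A_{j+1})^{1/2}+CA_{j-1}$ for $j=1,2$. Hence $A_1+A_2\leq\delta A_3+C(\delta)A_0$ for every $\delta>0$. Choosing $\varepsilon$ and then $\delta$ small proves the lemma.
\end{proof}

Higher derivatives are controlled by a local version of the interpolation method in \cite{DKS,AW}.

\begin{lemma}\label{lem:higher}
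Suppose $\int_{|\sigma|\leq R}Q^2\,ds\leq K$ on a bounded time interval $[t_1,T)$. Then each $Q^{(p)}$ is bounded on $\{|\sigma|\leq R/2\}$ during this interval. The bound depends only on $p$, $R$, $K$, $T-t_1$ and the derivatives of $Q$ on $\{|\sigma|\leq R\}$ at time $t_1$.
\end{lemma}

\begin{proof}
We allow constants to depend on $p$, $R$ and $K$, and take $m=6p+20$. By \eqref{eq:var} and induction,
\[
\partial_tQ^{(p)}=\tfrac14Q^{(p+6)}+Q^{(p+2)}+\sum_{i+j=p+4}c_{ij}Q^{(i)}Q^{(j)}+\sum_{i+j+l=p+2}c_{ijl}Q^{(i)}Q^{(j)}Q^{(l)}.
\]
After integration by parts, $\frac d{dt}\int W(Q^{(p)})^2\,ds+\frac12\int W(Q^{(p+3)})^2\,ds$ is therefore bounded by finitely many terms of the form
\[
C\int\eta^{m-3}\,|Q^{(i_1)}\cdots Q^{(i_n)}|\,ds,\qquad2\leq n\leq4,\quad i_l\leq p+3,\quad\sum i_l+\frac n2-1\leq2p+5 .
\]
Partition $\{|\sigma|<R\}$ into intervals $U$ on which $\eta$ is comparable to the length $d$ of $U$. By the H\"older, Gagliardo--Nirenberg and Young inequalities, the contribution of $U$ to such a term is at most
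\[
Cd^{m-3}\big(\vn{Q^{(p+3)}}_{L^2(U)}+d^{-p-3}\big)^{\frac{2p+5}{p+3}}\leq\varepsilon\int_UW(Q^{(p+3)})^2\,ds+C(\varepsilon)d^{m-6p-18}.
\]
Summing over $U$ gives $\frac d{dt}\int W(Q^{(p)})^2\,ds\leq C$. This holds for every $p$, so the Sobolev inequality gives the result.
\end{proof}

\begin{proposition}\label{prop:interior}
Suppose a clamped flow in $\cB$ has maximal time $T<\infty$, and let $d>0$. Then $Q$ and all its derivatives remain bounded as $t\to T$ at the points whose inversive distance from the ends is at least $d$.
\end{proposition}

\begin{proof}
Choose $t_1\in(0,T)$ such that $\ell$ increases by less than $d/2$ on $[t_1,T)$. In the parametrisation \eqref{eq:gauge}, a point at distance at least $d$ from the ends at some time in $[t_1,T)$ is at distance at least $R=d/2$ throughout $[t_1,T)$. We apply Lemma \ref{lem:local} about this point.

Partition $\{|\sigma|<R\}$ into intervals $U$ of length comparable to $\varepsilon/\nu$, on which $\eta$ varies by a bounded factor. Lemma \ref{lem:static}(a) gives $\sup_UQ^4\leq C|U|\int_UQ^2Q_s^2\,ds+C|U|^{-16}$. Hence
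\[
\int W\nu^2Q^4\,ds\leq C\varepsilon^2\int WQ^2Q_s^2\,ds+C(\varepsilon)\int W\nu^{18}\,ds .
\]
Also $(\nu^2+\nu^6)Q^2\leq\nu^2Q^4+\nu^2+\nu^{10}$. For small $\varepsilon$ we conclude that $\frac d{dt}\int WQ^2\,ds\leq C(R)$. Lemma \ref{lem:higher} now applies with $R/2$ in place of $R$, uniformly in the chosen point.
\end{proof}

\section{Flow of closed curves}\label{sec:closed}

\subsection{Generalised solutions}

\begin{defn}\label{def:gen}
A \emph{generalised solution} starting from a spiral $X_0$ is a family of arcs $X_t\in\cA$, defined for $t$ in an open set $\cR$ of full measure in $(0,\infty)$, with the following properties.
\begin{enumerate}
\item[(a)] The family is smooth up to the ends of the arcs and satisfies \eqref{eq:ICLF}.
\item[(b)] The length $\ell(X_t)$ is non-decreasing on $\{0\}\cup\cR$.
\item[(c)] For every smooth one-form $\omega$ on the space of oriented circles, the function $t\mapsto\int_{\gamma_t}\omega$ extends from $\{0\}\cup\cR$ to a locally absolutely continuous function on $[0,\infty)$.
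\end{enumerate}
A generalised solution starting from a closed curve with finitely many vertices consists of one for each arc between consecutive vertices, after a reflection if the curvature decreases along that arc.
\end{defn}

The definition involves no choice of chart. Adjacent arcs share a circle element, so together they form a closed $C^2$ curve at each time at which all are defined. Condition (c) rules out any motion of the osculating circles which is concentrated on the exceptional times. For a single arc, \eqref{eq:BC} and Proposition \ref{prop:speed} give
\begin{equation}\label{eq:energy}
\int_0^\infty I\,dt\leq\bar\ell-\ell_0,\qquad\vn{[X_{t_2}]-[X_{t_1}]}_*\leq C\int_{t_1}^{t_2}(1+I)^{7/8}\,dt
\end{equation}
for all $t_1<t_2$ in $\{0\}\cup\cR$.

\begin{lemma}\label{lem:cont}
For any generalised solution, $\gamma_t$ extends continuously to $t\in[0,\infty)$ in the uniform norm, and $X_t\to X_0$ in $C^2$ as $t\to0$ in $\cR$. If $\Phi<2\pi$, then $X_t$ extends continuously in $C^1$ to all $t\geq0$.
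\end{lemma}

\begin{proof}
Here arcs are parametrised proportionally to Euclidean length. By \eqref{eq:energy}, $[X_t]$ extends continuously to $[0,\infty)$. Since $\cM$ is compact and $[\mu]$ determines $\gamma$, so does $\gamma_t$.

Let $\mu\in\cM$ be a limit point of $X_t$ as $t\to0$. Let $\theta$ and $\theta_0$ be the angle functions of $\mu$ and $X_0$. Then $[\mu]=[X_0]$, so $\theta-\theta_0$ takes values in $2\pi\mathbb Z$. As $\theta$ is non-decreasing and $\theta_0$ is continuous, $\theta-\theta_0$ is non-decreasing. It is non-negative at $w_0$ and zero at $w_1$, so it vanishes. Thus the angle functions converge to the homeomorphism $\theta_0$. By monotonicity their inverses converge uniformly. So $k$ converges uniformly as a function of $\theta$, which gives convergence in $C^2$.

If $\Phi<2\pi$, then $[\mu]$ determines $\mu$, so $X_t$ extends continuously in $\cM$. The functions $\rho(\theta,t)$ are then continuous in $t$ with values in $L^1(0,\Phi)$. They are bounded above and below, so the arcs are continuous in $C^1$.
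\end{proof}

\subsection{Long time existence}

We continue the flow past possible singularities by the following replacement.

\begin{lemma}\label{lem:replace}
For each $N\geq1$ there is $K_N\geq N$ with the following property. For every $\mu_0\in\cM$ there is a regular spiral $\mu\in\cM$ such that
\[
I(\mu)\leq K_N\qquad\text{and}\qquad N\vn{[\mu]-[\mu_0]}_*\leq\ell(\mu)-\ell(\mu_0).
\]
\end{lemma}

\begin{proof}
For $\varepsilon>0$, compactness and upper semicontinuity provide a maximiser $\mu\in\cM$ of
\[
\ell(\mu)-N\big(\varepsilon^2+\vn{[\mu]-[\mu_0]}_*^2\big)^{1/2}.
\]
Comparison with $\mu_0$ gives the required inequality up to an error $N\varepsilon$. We show that $\mu$ is regular, with bounds independent of $\varepsilon$ and $\mu_0$.

The penalty is a smooth function on $\HH^*$, whose differential at $[\mu]$ is a form $\omega\in\HH$ with $\vn\omega_\HH\leq N$. Given $\tilde\mu\in\cM$, we vary $\mu$ along the segment towards $\tilde\mu$. By \eqref{eq:gamma} the initial velocity satisfies $\dot\zeta_w=\E^{i\theta-w}(\tilde\theta-\theta)$. The concavity of $\ell$ and \eqref{eq:cartan} give
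\begin{equation}\label{eq:EL}
\ell(\tilde\mu)-\ell(\mu)\leq\int_J\beta\,(\tilde\theta-\theta)\,dw,\qquad\beta(w)=\re\Big(\E^{i\theta(w)-w}\Big(\chi_1+\int_w^{w_1}\chi\Big)\Big).
\end{equation}
Note that $|\beta|\leq CN$.

Let $P$ be a positive solution of $P_w=-2\beta$. Since $P$ is Lipschitz, $\int_JP^{-2}dw$ tends to infinity as the constant of integration is lowered so that $\min P\to0$. The integral tends to zero as this constant tends to infinity. We may therefore choose $P$ with $\int_JP^{-2}dw=\Phi$. This identity and the bound $|P_w|\leq CN$ bound $P$ above and below by positive constants depending on $N$.

By Fubini's theorem the right side of the inequality in \eqref{eq:EL} is $\frac12\int P\,d(\tilde\mu-\mu)$. Taking $\tilde\mu=P^{-2}dw$, we find
\[
\ell(\mu)\geq\frac12\int P\,d\mu+\frac12\int\frac{dw}P .
\]
By \eqref{eq:dual}, $\mu=P^{-2}dw$. Thus $\theta$ is bounded in $C^{1,1}$, and $\theta_w$ is bounded below. Since $\chi$ is $C^1$ in $(\zeta,w,\theta)$, the formula for $\beta$ now bounds $\beta$ in $C^{1,1}$. Hence $P$ is bounded in $C^{2,1}$ and $\theta$ in $C^{3,1}$.

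As $\varepsilon\to0$, a subsequence of the functions $\theta$ converges in $C^3$, and the limit has the same bounds. It defines a regular spiral with $k_u$, $1/k_u$ and $\vn h_{H^6}$ bounded in terms of $N$. So $I\leq K_N$.
\end{proof}

\begin{proposition}\label{prop:LTE}
There is a generalised solution starting from every spiral $X_0$.
\end{proposition}

\begin{proof}
For each integer $N\geq1$ we define a path $X^N_t$ in $\cB$. At time zero, replace $X_0$ using Lemma \ref{lem:replace}. Run the clamped flow for time $\tau(K_N)$, which is possible by Proposition \ref{prop:I}. If the resulting arc has $I>N$, replace it again; otherwise leave it unchanged. In both cases $I\leq K_N$, so we can flow for another time $\tau(K_N)$. Repeating this defines $X^N_t$ for all $t>0$.

The length $\ell^N$ is non-decreasing and bounded by \eqref{eq:length}. Hence $\int_0^\infty I^N\,dt\leq C$, and the sizes of all the replacements in $\vn\cdot_*$ add up to at most $C/N$. With $X_0^N=X_0$, Proposition \ref{prop:speed} gives
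\begin{equation}\label{eq:approx}
\vn{[X^N_{t_2}]-[X^N_{t_1}]}_*\leq C\int_{t_1}^{t_2}(1+I^N)^{7/8}\,dt+\frac CN\qquad(0\leq t_1<t_2).
\end{equation}
The terminal circle element is determined by $\zeta(w_1)=\zeta(w_0)+\int_\gamma d\zeta$. This changes only at replacements, so it stays within $C/N$ of its value for $X_0$.

Pass to a subsequence along which $\ell^N$ converges pointwise to a non-decreasing function $\ell^\infty$, and $(1+I^N)^{7/8}$ converges weakly in $L^{8/7}_{\rm loc}[0,\infty)$ to a function $g$. Let $\cR$ be the set of $t>0$ which have a neighbourhood on which, for all large $N$, there are no replacements and $I^N$ is uniformly bounded. This set is open.

We claim that $\cR$ contains every $t>0$ at which $\ell^\infty$ is differentiable, and so has full measure. Let $K=1+(\ell^\infty)'(t)$. Choose $\delta<\min\{t/2,\tau(K)/3\}$ with $\ell^\infty(t-\delta)-\ell^\infty(t-2\delta)<K\delta$. For large $N$ the same inequality holds for $\ell^N$, so $I^N\leq K$ at some time in $(t-2\delta,t-\delta)$. If also $N>2(1+K)$, Proposition \ref{prop:I} shows that no replacement occurs on $[t-\delta,t+\delta]$ and that $I^N\leq2(1+K)$ there. This proves the claim.

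By Proposition \ref{prop:STE}, a further subsequence converges smoothly on compact subsets of $[0,\Phi]\times\cR$. The limit is a family in $\cA$ satisfying (a) and (b) of Definition \ref{def:gen}. By \eqref{eq:approx}, $\vn{[X_{t_2}]-[X_{t_1}]}_*\leq C\int_{t_1}^{t_2}g\,dt$ for $t_1<t_2$ in $\{0\}\cup\cR$. This gives (c).
\end{proof}

\subsection{Weak-strong uniqueness and singular times}

The next argument is an instance of the relative entropy method; compare \cite{Dafermos}.

\begin{proposition}\label{prop:WS}
Let $X_t$ be a generalised solution, and let $t_0\in\{0\}\cup\cR$. If $\bar X_t$ is a clamped flow which is smooth on $[t_0,T]$ and has $\bar X_{t_0}=X_{t_0}$, then $X_t=\bar X_t$ for all $t\in\cR\cap[t_0,T]$.
\end{proposition}

\begin{proof}
Constants may now depend on $\bar X$. Let $\bar\theta(w,t)$ be its angle function, and put $P=\bar\theta_w^{-1/2}$. For $X\in\cA$ let $y=\theta-\bar\theta$, and define
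\[
\cE(X,t)=\ell(\bar X_t)-\ell(X)+\int_JA(1-\cos y)-\tfrac12P_w\sin y\,dw ,
\]
where $A$ is a large constant.

We first show that
\begin{equation}\label{eq:coercive}
\cE(X,t)\geq\int_Jy^2\,dw .
\end{equation}
By \eqref{eq:dual}, $\ell(X)\leq\ell(\bar X_t)-\frac12\int P_wy\,dw$. Hence $\cE\geq\int A(1-\cos y)-Cy^2\,dw$, and it suffices to prove $\int y^2\,dw\leq C\int(1-\cos y)\,dw$. This is clear if $|y|\leq\pi$. Otherwise, since $y$ vanishes at both ends, it must decrease through one of the intervals $\pm[\pi/2,\pi]$. As $y_w\geq-C$, we then have $\int(1-\cos y)\,dw\geq c$, while $|y|\leq\Phi$. This proves \eqref{eq:coercive}.

By \eqref{eq:gamma}, $\E^{i\theta}dw=i\E^wd\zeta$ along $\gamma$. The integral in the definition of $\cE$ is therefore $\int_\gamma\omega_t$, for a smooth family of one-forms $\omega_t$ independent of $X$. By \eqref{eq:energy}, $E(t)=\cE(X_t,t)$ is an absolutely continuous function minus a non-decreasing one. Since $E(t_0)=0$, we have $E(t)\leq\int_{t_0}^tE'$. By Gr\"onwall's inequality and \eqref{eq:coercive}, it remains to prove that $E'\leq CE$ on $\cR\cap(t_0,T)$.

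Proposition \ref{prop:speed} and \eqref{eq:BC} give $E'\leq C(1+I)^{7/8}-I$. So there is $K$ such that $E'\leq0$ whenever $I\geq K$.

Suppose instead that $I\leq K$, and put $\xi=h-\bar h\in H^6\cap H^3_0$. By Lemma \ref{lem:static}(c), the $5$-jets of all functions on the segment from $\bar h$ to $h$ lie in a fixed compact subset of $\{\rho>0>\rho_\theta\}$. Write $|\xi|_5=\sum_{j\leq5}|\partial_\theta^j\xi|$. Then \eqref{eq:h} gives
\[
\xi_t=a\,\partial_\theta^6\xi+O(|\xi|_5),\qquad c\leq a\leq C.
\]
As a functional of $h$, $\cE$ is the integral over $[0,\Phi]$ of $-\sqrt{-\rho_\theta/\rho}$ plus a smooth function of $(\theta,t,\rho,\rho_\theta)$ which is affine in $\rho_\theta$. The integrand is thus uniformly convex in $\partial_\theta^3h$ on our compact set. By \eqref{eq:coercive}, $\bar h$ is a minimiser, so the Euler--Lagrange expression $\nabla\cE$ vanishes at $\bar h$. It follows that
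\[
\nabla\cE(h,t)=-a_1\partial_\theta^6\xi+O(|\xi|_5),\qquad c\leq a_1\leq C.
\]
The functional $\tilde\cE(\xi,t)=\cE(\bar h(t)+\xi,t)$ and its first variation vanish at $\xi=0$ for every $t$. Hence $|\partial_t\tilde\cE|\leq C\vn\xi_{H^3}^2$ by Taylor's theorem. Combining these facts and interpolating, we obtain
\[
E'=\int\nabla\cE\,\xi_t\,d\theta+\partial_t\tilde\cE\leq-c\vn{\partial_\theta^6\xi}_2^2+C\vn\xi_{H^5}^2\leq C\vn\xi_2^2 .
\]
Finally, $\xi+\xi_{\theta\theta}=\rho-\bar\rho$ with zero Cauchy data at $\theta=0$. Computing the area between the graphs of $\rho$ and $\bar\rho$ in two ways gives
\[
\vn\xi_\infty\leq\int_0^\Phi|\rho-\bar\rho|\,d\theta=\int_J|y|\E^{-w}\,dw\leq CE^{1/2}.
\]
Thus $E'\leq CE$.
\end{proof}

Proposition \ref{prop:WS} lets us enlarge $\cR$. For each $t_0\in\cR$, we extend $X_t$ to the whole interval of existence of the clamped flow from $X_{t_0}$. By continuity these extensions are consistent and preserve Definition \ref{def:gen}. We always assume that this has been done, and we call $\Sigma=(0,\infty)\setminus\cR$ the set of \emph{singular times}. Its size is estimated by the covering argument of Leray and Scheffer \cite{Leray,Scheffer}.

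\begin{corollary}\label{cor:sing}
$\mathcal H^{1/6}(\Sigma)=0$.
\end{corollary}

\begin{proof}
Let $T\in\Sigma$. For $t\in\cR\cap(0,T)$, Proposition \ref{prop:I} gives $\tau(I(t))<T-t$, that is, $1+I(t)\geq c(T-t)^{-5/6}$. Hence $\int_{T-r}^T(1+I)\,dt\geq cr^{1/6}$ for $0<r<T$.

Let $O\subset(0,\infty)$ be an open set of small measure containing $\Sigma$. By Vitali's lemma there are disjoint intervals $(T_j-r_j,T_j+r_j)\subset O$, with $T_j\in\Sigma$, whose five-fold enlargements cover $\Sigma$. Then $\sum r_j^{1/6}\leq C\int_O(1+I)\,dt$. Since $\Sigma$ has measure zero and $I$ is integrable, the right side can be made arbitrarily small.
\end{proof}

\subsection{Exponential convergence}

\begin{proposition}\label{prop:conv}
A generalised solution has no singular times after $\frac12\bar\ell(\bar\ell-\ell_0)$. As $t\to\infty$ it converges exponentially in every $C^p$ to the unique loxodromic arc in $\cA$.
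\end{proposition}

\begin{proof}
Let $T>\frac12\bar\ell(\bar\ell-\ell_0)$. By \eqref{eq:energy} there is $t_1\in\cR\cap(0,T)$ with $I(t_1)<2/\bar\ell$. By Proposition \ref{prop:I}, the clamped flow from $X_{t_1}$ satisfies
\[
I(t)\leq I(t_1)\,\E^{-(\pi/\bar\ell)^2(t-t_1)} .
\]
It therefore exists for all time, and $[t_1,\infty)\subset\cR$.

By Proposition \ref{prop:STE}, each derivative of $h$ is bounded for $t\geq t_1+1$. By Lemma \ref{lem:static}(c), $k_u$ is bounded below and $\vn{h_t}_2\leq CI^{1/2}$. Interpolation shows that $h_t$ decays exponentially in every $C^p$. The limit lies in $\cA$ and has $I=0$, so it is loxodromic. By Lemma \ref{lem:class} it is the only loxodromic arc in $\cA$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TMmain}]
The vertices divide $X_0$ into finitely many spirals and mirror images of spirals, so a generalised solution exists by Proposition \ref{prop:LTE}. Given any generalised solution, let $\Sigma$ be the union of the sets of singular times of its arcs.

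Part (1) follows from Corollary \ref{cor:sing} and Proposition \ref{prop:conv}. Part (2) follows from Lemma \ref{lem:cont}. For its last assertion, note that the given chart is adapted to every arc, after reflection and reversal where necessary, and that each arc turns by less than $2\pi$. The resulting closed curves have positive curvature and total turning $2\pi$, so they are convex. Part (3) follows from Propositions \ref{prop:WS} and \ref{prop:interior}. Part (4) follows from Proposition \ref{prop:conv}, since adjacent limiting arcs share a circle element.
\end{proof}

\section{Flow of complete curves}\label{sec:complete}

When $Q$ is large and slowly varying, \eqref{eq:evolQ} resembles a porous medium equation. We measure growth in the way that B\'enilan, Crandall and Pierre \cite{BCP} did for that equation.

\begin{proof}[Proof of Theorem \ref{TMcomplete}]
Let $Q_0(s)$ be the invariant curvature of $X_0$. Fix $\varphi\in C_c^\infty(-1,1)$ with $0\leq\varphi\leq1$ and $\varphi=1$ on $[-\frac12,\frac12]$. Extend $\varphi(s/j)Q_0(s)$ from $[-j,j]$ with period $2j$. Let $X^j_0$ be the curve with this invariant curvature which agrees with $X_0$ on $[-j/2,j/2]$. It is smooth, admissible and co-compact, so by \cite{AW} it has a smooth co-compact evolution $X^j$ for all $t\geq0$. We parametrise $X^j$ as in \eqref{eq:gauge}, and measure $\sigma$ from the parameter value $0$.

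For $1\leq R_0\leq j$ put
\[
E_R(t)=\int_{|\sigma|\leq R}Q^2\,ds,\qquad G(t)=\sup_{R\geq R_0}R^{-3}E_R(t).
\]
By periodicity $G$ is finite and continuous. Moreover $G(0)\leq3\sup_{R\geq R_0}R^{-3}\int_{-R}^RQ_0^2\,ds$, which tends to zero as $R_0\to\infty$, independently of $j$.

In the notation of Lemma \ref{lem:local}, integrating $(\eta^{10}Q^2)_s$ gives
\[
\sup\eta^{10}Q^2\leq CR^{1/2}\Big(\int WQ^2Q_s^2\,ds\Big)^{1/2}+CR^{-1}E_R .
\]
Therefore
\[
\int W\nu^2Q^4\,ds\leq R^{-2}E_R\sup\eta^{10}Q^2\leq\varepsilon\int WQ^2Q_s^2\,ds+C(\varepsilon)R^{-3}E_R^2 .
\]
For $R\geq R_0$, Lemma \ref{lem:local} now yields $\frac d{dt}R^{-3}\int WQ^2\,ds\leq C(G^2+R_0^{-2}G)$. Since $W\geq c$ on $\{|\sigma|\leq R/2\}$, we deduce that
\[
G(t)\leq CG(0)+C\int_0^t(G^2+R_0^{-2}G)\,dt'
\]
with an absolute constant $C$. Given $T$, we can thus choose $R_0$ so that $G\leq1$ on $[0,T]$ for all $j\geq R_0$. By Lemma \ref{lem:higher}, each $Q^{(p)}$ is bounded on $\{|\sigma|\leq R\}\times[0,T]$ for every $R$ and $T$, uniformly for large $j$.

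Now parametrise $X^j$ by $\sigma$. Its velocity is $-Q_s\cN+(\alpha-\int_0^\sigma Q_s^2\,ds)\cT$. By \eqref{eq:var}, all derivatives of $Q$ in $(\sigma,t)$ are locally bounded, uniformly in $j$. The Serret--Frenet and variation equations of \cite[Section 2]{AW} are linear ordinary differential equations for the Gauss map of $X^j$, whose coefficients then satisfy the same bounds. The value of this map at $(0,0)$ is independent of $j$. Hence a subsequence of the Gauss maps converges smoothly on compact subsets of $\RR\times[0,\infty)$. The limit defines a family of admissible curves, parametrised by inversive length on all of $\RR$, which starts at $X_0$ and has normal velocity $-Q_s\cN$.
\end{proof}

\begin{remark}
The main question left open is whether $\Sigma$ in Theorem \ref{TMmain} is always empty. By Proposition \ref{prop:interior} this is a question of boundary regularity for the clamped flow. A positive answer, with Proposition \ref{prop:WS}, would make every generalised solution classical between the vertices for all $t>0$.
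\end{remark}

\begin{remark}
Proposition \ref{prop:vertex} shows that the vertices must be constrained, but it does not single out the constraint. Ours is the one in the variational problem of Liebmann and Bolt. It would be interesting to know whether some other M\"obius-invariant law allows the vertices to move while the length still increases.
\end{remark}

\begin{thebibliography}{DKS02}

\bibitem[And99]{ACLF} B. Andrews, \emph{The affine curve-lengthening flow}, J. Reine Angew. Math. \textbf{506} (1999), 43--83.

\bibitem[AW25]{AW} B. Andrews and G. Wheeler, \emph{The curve-lengthening flow in inversive geometry}, arXiv:2502.17896 (2025).

\bibitem[AST98]{AST} S. Angenent, G. Sapiro and A. Tannenbaum, \emph{On the affine heat equation for non-convex curves}, J. Amer. Math. Soc. \textbf{11} (1998), 601--634.

\bibitem[BCP84]{BCP} P. B\'enilan, M. G. Crandall and M. Pierre, \emph{Solutions of the porous medium equation in $\RR^N$ under optimal conditions on initial values}, Indiana Univ. Math. J. \textbf{33} (1984), 51--87.

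\bibitem[Bol07]{Bolt} M. Bolt, \emph{Extremal properties of logarithmic spirals}, Beitr\"age Algebra Geom. \textbf{48} (2007), 493--520.

\bibitem[Daf79]{Dafermos} C. M. Dafermos, \emph{The second law of thermodynamics and stability}, Arch. Rational Mech. Anal. \textbf{70} (1979), 167--179.

\bibitem[DKS02]{DKS} G. Dziuk, E. Kuwert and R. Sch\"atzle, \emph{Evolution of elastic curves in $\RR^n$: existence and computation}, SIAM J. Math. Anal. \textbf{33} (2002), 1228--1245.

\bibitem[Eke74]{Ekeland} I. Ekeland, \emph{On the variational principle}, J. Math. Anal. Appl. \textbf{47} (1974), 324--353.

\bibitem[LO10]{LO} R. Langevin and J. O'Hara, \emph{Conformal arc-length as $\frac12$-dimensional length of the set of osculating circles}, Comment. Math. Helv. \textbf{85} (2010), 273--312.

\bibitem[Ler34]{Leray} J. Leray, \emph{Sur le mouvement d'un liquide visqueux emplissant l'espace}, Acta Math. \textbf{63} (1934), 193--248.

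\bibitem[Lin12]{Lin} C.-C. Lin, \emph{$L^2$-flow of elastic curves with clamped boundary conditions}, J. Differential Equations \textbf{252} (2012), 6414--6428.

\bibitem[Lun95]{Lunardi} A. Lunardi, \emph{Analytic semigroups and optimal regularity in parabolic problems}, Birkh\"auser, Basel, 1995.

\bibitem[Sch76]{Scheffer} V. Scheffer, \emph{Turbulence and Hausdorff dimension}, Turbulence and Navier--Stokes equations, Lecture Notes in Math. 565, Springer, 1976, 174--183.

\bibitem[Sol65]{Solonnikov} V. A. Solonnikov, \emph{On boundary value problems for linear parabolic systems of differential equations of general form}, Proc. Steklov Inst. Math. \textbf{83} (1965).

\end{thebibliography}

\end{document}
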